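# The weights for the fractional Marcinkiewicz function of mixed homogeneity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sato proved that the non-isotropic Marcinkiewicz function $D_\alpha$ is of weak type $(p_0,p_0)$, where $p_0=2\gamma/(\gamma+2\alpha)>1$, and is bounded on $L^p$ for $p>p_0$. For $1<p<2$ we compute, up to constants, its weak type norm for every pair of weights. For every $1<p<\infty$ we determine all weights for which the one-weight weak or strong inequality holds. We also solve the corresponding problem for differences of any order on Triebel–Lizorkin spaces with $A_\infty$ weights. This includes an unweighted endpoint estimate for all $0<p<q<\infty$.

## 1. Introduction

Fix $a_1,\dots,a_n\ge1$. Put $\delta_t=\operatorname{diag}(t^{a_1},\dots,t^{a_n})$ and $\gamma=\sum a_j$. Define $\rho$ by $|\delta_{1/\rho(x)}x|=1$ and $\rho(0)=0$. Balls $B(x,t)$, the maximal operator $M$ and the Muckenhoupt classes $A_p$ refer to the metric $\rho(x-y)$. We write $w(E)=\int_Ew$ and $\langle w\rangle_E=w(E)/|E|$.

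Let $\Delta_y^m$ be the $m$-th difference with step $y$, and let $\widehat{I_\alpha f}=(2\pi\rho)^{-\alpha}\hat f$. Set
$$
\mathcal D^m_{\alpha,q}u(x)=\Big(\int_{\mathbb R^n}\frac{|\Delta^m_yu(x)|^q}{\rho(y)^{\gamma+\alpha q}}\,dy\Big)^{1/q},\qquad
D_\alpha f=\mathcal D^1_{\alpha,2}(I_\alpha f),\qquad p_0=\frac{2\gamma}{\gamma+2\alpha}.
$$
For $D_\alpha$ we always take $0<\alpha<1$ and $f\in L^1\cap L^\infty$.

### Previous results

For $p_0>1$, Sato [17] proved that $D_\alpha$ is of weak type $(p_0,p_0)$, bounded on $L^p$ for $p_0<p<\infty$, and bounded on $L^2(w)$ for $w\in A_1$. In the Euclidean case the strong estimate is due to Stein [20]. The weak estimate was stated by Fefferman [9], and Chanillo and Wheeden [6] proved it in a weighted form.

For the related function $g_\lambda^*$, Muckenhoupt and Wheeden [15] and Aguilera and Segovia [2] gave sufficient conditions on the weight, the latter in terms of the order of doubling. De Rosa and Segovia [8] proved an endpoint inequality of Fefferman–Stein type for a one-sided $g_\lambda^*$ on the line. Cao, Li and Xue [5] characterized a two-weight strong $L^2$ inequality for $g_\lambda^*$. For ordinary square functions and $p<2$, the two-weight $A_p$ condition implies weak type (Lacey–Scurry [14], Hytönen–Li [12]).

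For general $q\ge1$, Seeger [19] proved the anisotropic bound $\mathcal D^m_{\alpha,q}:\dot F^\alpha_{p,q}\to L^p$ for $\gamma(1/p-1/q)_+<\alpha<m$. See [7, 11] for recent estimates in weighted and more general spaces. On the critical line $\alpha=n(1/p-1/q)<1$, Wang [22] proved the Euclidean bound $\mathcal D^1_{\alpha,q}:\dot F^\alpha_{p,2}\to L^{p,\infty}$ for $n\ge2$, $p>1$ and $q\ge2$.

### New results

**Theorem A (two weights).** *Suppose $p_0>1$ and $1<p<2$. Let $w\ge0$ be locally integrable and not a.e. zero. Let $v$ be measurable with $0<v<\infty$ a.e., and put $\sigma=v^{1-p'}$. Then*
$$
\|D_\alpha\|_{L^p(v)\to L^{p,\infty}(w)}\approx
K:=\sup_{x\in\mathbb R^n}\ \sup_{0<t\le T}
\frac{w(B(x,T))^{1/p}}{T^{\gamma/2+\alpha}}\,
\frac{\sigma(B(x,t))^{1/p'}}{t^{\gamma/2-\alpha}},
$$
*with constants independent of $w$ and $v$.*

At $p=p_0$ we have $K^p\approx\sup_{x,\,t\le T}\langle w\rangle_{B(x,T)}\langle\sigma\rangle_{B(x,t)}^{p-1}$. This supremum is at most $\|Mw/v\|_\infty$, and letting $t\to0$ gives the reverse bound up to a constant. Thus Sato's endpoint theorem is the case $w=v=1$ of
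$$
\|D_\alpha\|_{L^{p_0}(v)\to L^{p_0,\infty}(w)}\approx\|Mw/v\|_\infty^{1/p_0}.
$$
In particular, the one-weight endpoint norm is comparable to $[w]_{A_1}^{1/p_0}$ for each individual weight.

Let $\mathscr Q_k$ consist of the rectangles $\prod_j2^{\lfloor ka_j\rfloor}([0,1)+i_j)$, $i_j\in\mathbb Z$. We call them *cubes* and put $\ell_Q=2^k$. Given $0<p,q<\infty$ and $\alpha>0$, put
$$
d=\gamma+\alpha q,\qquad \frac1s=\Big(\frac1q-\frac1p\Big)_+,\qquad \kappa_Q=\frac{\ell_Q^{d/q}}{w(Q)^{1/p}}.
$$
Define $W(p,q,\alpha)$ to be the class of $w\in A_\infty$ such that
$$
\|(\kappa_Q)_{Q\subset R}\|_{\ell^s}\le C\kappa_R\quad\text{for all cubes }R. \tag{1}
$$
Let $W^\circ(p,q,\alpha)=\bigcup_{0<\alpha'<\alpha}W(p,q,\alpha')$.

For $p\le q$, (1) is the doubling condition
$$
w(B(x,T))\le C(T/t)^{pd/q}\,w(B(x,t)),\qquad t\le T.
$$
For $p>q$, it is the packing condition
$$
\sum_{Q\subset R}\Big(\frac{\ell_Q}{\ell_R}\Big)^{\alpha s}
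\Big(\frac{\langle w\rangle_R}{\langle w\rangle_Q}\Big)^{s/p}|Q|\le C|R|.
$$

**Theorem B (one weight).** *Let $1<p<\infty$, and let $w$ be locally integrable and a.e. positive.*

1. *$D_\alpha:L^p(w)\to L^{p,\infty}(w)$ is bounded if and only if $w\in A_p\cap W(p,2,\alpha)$.*
2. *$D_\alpha:L^p(w)\to L^p(w)$ is bounded if and only if $w\in A_p\cap W^\circ(p,2,\alpha)$.*

*For $p>2$ the two conditions coincide.*

For example, let $1<p_0<p\le2$ and $w=|x_1|^b$ with $b\ge0$. Weak type holds exactly when $b<p-1$ and $b\le(\gamma/a_1)(p/p_0-1)$. Strong type holds exactly when both inequalities are strict. By comparison, $w\in A_{p/p_0}$ only when $b<p/p_0-1$.

Write $\psi_{[k]}=2^{-k\gamma}\psi(\delta_{2^{-k}}\cdot)$. Fix $\varphi\in\mathscr S$ with $\operatorname{supp}\hat\varphi\subset\{1/2\le\rho\le2\}$ and $\sum_k\hat\varphi(\delta_{2^k}\xi)=1$ for $\xi\ne0$. Put $u_k=\varphi_{[k]}*u$ and
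$$
\|u\|_{\dot F^\alpha_{p,r}(w)}=\big\|\,\|(2^{-k\alpha}u_k)_k\|_{\ell^r}\big\|_{L^p(w)}.
$$
To avoid working modulo polynomials, we consider bounded $u$ with $\sum_k\|u_k\|_\infty<\infty$ and $u=\sum_ku_k$. This class contains $\mathscr S$. It also contains $u=I_\alpha f$ for $f\in L^1\cap L^\infty$ and $0<\alpha<1$, since then $\|u_k\|_\infty\lesssim_f\min(2^{k\alpha},2^{k(\alpha-\gamma)})$.

**Theorem C (all exponents).** *Let $0<p,q<\infty$, $0<r\le\infty$, $0<\alpha<m$ and $w\in A_\infty$.*

1. *$\mathcal D^m_{\alpha,q}:\dot F^\alpha_{p,r}(w)\to L^{p,\infty}(w)$ is bounded if and only if $r\le q$ and $w\in W(p,q,\alpha)$.*
2. *$\mathcal D^m_{\alpha,q}:\dot F^\alpha_{p,r}(w)\to L^p(w)$ is bounded if and only if $r\le q$ and $w\in W^\circ(p,q,\alpha)$.*

*For $p>q$ the two conditions coincide.*

Taking $w=1$ gives
$$
\|\mathcal D^m_{\alpha,q}u\|_{L^{p,\infty}}\lesssim\|u\|_{\dot F^\alpha_{p,q}},
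\qquad 0<p<q<\infty,\quad \alpha=\gamma\Big(\frac1p-\frac1q\Big)<m.
$$
This replaces the index $2$ in Wang's theorem by the optimal index $q$, and it removes the restrictions $p>1$ and $q\ge2$.

To my knowledge, the three characterizations are new even in the Euclidean case. For $p<2$, the sufficiency of a doubling condition has a precedent in [2]. No two-weight characterization is claimed for $p\ge2$ or for strong type.

Several of the methods are classical. Pointwise comparison of Marcinkiewicz and Littlewood–Paley functions appears, for example, in [13]. Lemma 3 is a dyadic form of Adams' trace inequality [1], proved by Hedberg's method [10]. Lemma 4 is a Bellman function argument. The decompositions into good and bad cubes follow the scheme of [9].

## 2. Preliminaries

We use $|x_j|\le\rho(x)^{a_j}$, the bound $|x|\le\rho(x)$ for $\rho(x)\le1$, and the bound $\rho(tx)\ge\rho(x)$ for $|t|\ge1$.

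For $\tau\in\{0,\frac13,\frac23\}^n$, let $\mathscr Q_k^\tau$ consist of the cubes
$$
\prod_j2^{\lfloor ka_j\rfloor}\big([0,1)+i_j+(-1)^{\lfloor ka_j\rfloor}\tau_j\big).
$$
Each grid $\mathscr Q^\tau=\bigcup_k\mathscr Q^\tau_k$ is nested. A cube has between $2$ and $\Lambda=2^{\gamma+n}$ children, all of equal measure, and $|Q|\approx\ell_Q^\gamma$. By the one-third trick in each coordinate, every ball $B(x,2^k)$ lies in a cube of some $\mathscr Q^\tau_{k+4}$. Shifted grids are needed only in Section 3.

Let $x_Q$ be the centre of $Q$. Fix $C_0\ge1$ with $Q\subset B(x_Q,C_0\ell_Q)$ for all $Q$, and put
$$
Q^*=B(x_Q,2C_0\ell_Q),\qquad \theta_Q(x)=\frac{\ell_Q}{\ell_Q+\rho(x-x_Q)}.
$$
For $S\subset Q$, the triangle inequality gives
$$
\frac{\ell_S}{\ell_Q}\theta_Q\lesssim\theta_S\ \text{ everywhere},\qquad
\theta_S\lesssim\frac{\ell_S}{\ell_Q}\theta_Q\ \text{ outside }Q^*. \tag{2}
$$
Fix also $\eta\in\mathscr S$ with $|\eta|\ge1$ on $B(0,C_0)$ and $\operatorname{supp}\hat\eta\subset B(0,1/4)$.

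We use the following standard facts.

**(F1) Weights** (see [21]). A weight $w\in A_\infty=\bigcup_tA_t$ is doubling, and $w(Q)\to\infty$ along each increasing chain of cubes. For $E\subset Q$, a positive lower bound on either of $|E|/|Q|$ and $w(E)/w(Q)$ gives one on the other. For any locally integrable $\sigma>0$, the dyadic maximal operator $M_\sigma$ with respect to $\sigma\,dx$ is of weak type $(1,1)$ and bounded on $L^t(\sigma)$ for $t>1$, with constants independent of $\sigma$.

**(F2) The vector-valued maximal inequality** [3, 4]. $M$ is bounded on $L^t(w;\ell^b)$ when $1<t,b<\infty$ and $w\in A_t$.

**(F3) Peetre's inequality** [16]. Put $u_k^*(x)=\sup_y|u_k(x+y)|(1+2^{-k}\rho(y))^{-N}$. For all $N,b>0$,
$$
u_k^*(x)^b\lesssim2^{-k\gamma}\int|u_k(z)|^b\,(1+2^{-k}\rho(x-z))^{-Nb}\,dz.
$$
Indeed, rescale to $k=0$ and apply the inequality $\|F\|_\infty\lesssim\|F\|_b$ for band-limited functions to $F=u_0\,\eta(x+y-\cdot)$.

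**(F4) The weighted Littlewood–Paley theorem** (cf. [18, §2]). For $0<\alpha<1$, $1<p<\infty$ and $w\in A_p$, we have $\|I_\alpha f\|_{\dot F^\alpha_{p,2}(w)}\approx\|f\|_{L^p(w)}$.

If $E_Q\subset Q$ and $|E_Q|\ge c|Q|$, then $\theta_Q^\gamma\lesssim M\chi_{E_Q}$. So for $c_Q\ge0$, (F2) gives
$$
\Big\|\sum c_Q\theta_Q^b\Big\|_{L^t(w)}\lesssim\Big\|\sum c_Q\chi_{E_Q}\Big\|_{L^t(w)}
\quad\text{if }b>\gamma,\ tb>\gamma,\ w\in A_{tb/\gamma}. \tag{3}
$$
A family $\mathcal S$ is *sparse* if such sets $E_Q$, $Q\in\mathcal S$, can be chosen pairwise disjoint. For sparse $\mathcal S$, $w\in A_\infty$, $0<p,r<\infty$ and all large $b$, (3) yields
$$
\Big\|\Big(\sum_{P\in\mathcal S}(c_P\theta_P^b)^r\Big)^{1/r}\Big\|_{L^p(w)}^p\lesssim\sum_{P\in\mathcal S}c_P^p\,w(P). \tag{4}
$$

**Lemma 1.** *Let $0<\alpha<m$ and $Gu=\big(\sum_k(2^{-k\alpha}u_k^*)^q\big)^{1/q}$. Then*
$$
\mathcal D^m_{\alpha,q}u(x)^q\lesssim Gu(x)^q+\sum_j2^{-jd}\int_{B(x,m2^j)}\Big|\sum_{k\le j}u_k(z)\Big|^q dz.
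$$

*Proof.* Let $2^{j-1}\le\rho(y)<2^j$. Write $u_k=u_k*\zeta_{[k]}$, where $\zeta\in\mathscr S$ and $\hat\zeta=1$ on $\{\rho\le2\}$. For $k>j$ we have $|\delta_{2^{-k}}y|\le2^{j-k}$. Applying the difference to $\zeta_{[k]}$ therefore gives $|\Delta_y^mu_k(x)|\lesssim2^{(j-k)m}u_k^*(x)$. For $k\le j$ we expand the difference. With $\epsilon=\min(\alpha,m-\alpha)$, we obtain
$$
|\Delta^m_yu(x)|\lesssim2^{j\alpha}\sum_k2^{-\epsilon|j-k|}2^{-k\alpha}u_k^*(x)+\sum_{l=1}^m\Big|\sum_{k\le j}u_k(x+ly)\Big|.
$$
Raise this to the power $q$, integrate over the annulus against $\rho(y)^{-d}dy$, and sum over $j$. Convolution with $2^{-\epsilon|\cdot|}$ is bounded on $\ell^q$ for every $q>0$, and the lemma follows. ∎

## 3. Proof of Theorem A

In this section $q=2$, $m=1$, $d=\gamma+2\alpha$ and $u=I_\alpha f$.

### 3.1. The lower bound

This part holds for all $1<p<\infty$ and does not use $p_0>1$.

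We have $u=\mathscr R*f$, where $\mathscr R$ is smooth away from $0$ and homogeneous of degree $\alpha-\gamma$ [17, Remark 8.1]. The kernel is real and nonconstant. By continuity and homogeneity, there are points $y_1,y_2$ with
$$
\inf_{B(y_1,2)}\mathscr R-\sup_{B(y_2,2)}\mathscr R=c>0.
$$
Let $f\ge0$ be supported in $B(x_0,t)$, and put $U_i=B(x_0+\delta_ty_i,t)$. Then $u(z_1)-u(z_2)\ge ct^{\alpha-\gamma}\int f$ whenever $z_i\in U_i$. Hence, for each $x$, the bound $|u-u(x)|\ge\frac c2t^{\alpha-\gamma}\int f$ holds throughout one of the two balls $U_i$. Integrating over that ball gives
$$
D_\alpha f(x)\gtrsim T^{-\gamma/2-\alpha}\,t^{\alpha-\gamma/2}\int f,\qquad x\in B(x_0,T),\quad T\ge t.
$$
Take $f=\sigma\chi_{B(x_0,t)\cap\{\sigma\le J\}}$, for which $\int f^pv=\int f$, and let $J\to\infty$. This proves $K\lesssim\|D_\alpha\|_{L^p(v)\to L^{p,\infty}(w)}$.

### 3.2. A pointwise bound with the critical exponent

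Let $h_Q=\max_{Q'}|\langle f\rangle_{Q'}-\langle f\rangle_Q|$, where $Q'$ runs over the children of $Q$.

**Lemma 2.** $\displaystyle D_\alpha f(x)^2\lesssim\sum_\tau\sum_{Q\in\mathscr Q^\tau}h_Q^2\,\theta_Q(x)^d.$

*Proof.* For $k\le j$, the function $z\mapsto\eta(\delta_{2^{-j}}(z-x))u_k(z)$ has spectrum in $\{2^{-k-2}\le\rho\le2^{-k+2}\}$. These sets have bounded overlap, so Plancherel's theorem gives
$$
\int_{B(x,2^j)}\Big|\sum_{k\le j}u_k\Big|^2\lesssim\sum_{k\le j}\int|u_k(z)|^2(1+2^{-j}\rho(x-z))^{-d-1}dz.
$$
Insert this in Lemma 1 and sum over $j\ge k$. Estimate $Gu$ by (F3) with $b=2$ and $N=d/2$. We have $u_k=2^{k\alpha}\phi_{[k]}*f$, where $\hat\phi=(2\pi\rho)^{-\alpha}\hat\varphi$. Therefore
$$
D_\alpha f(x)^2\lesssim\sum_k\int|\phi_{[k]}*f(z)|^2\frac{2^{2k\alpha}}{(2^k+\rho(x-z))^d}\,dz. \tag{5}
$$

Since $\phi\in\mathscr S$ has mean zero, we can write
$$
\phi=\sum_{i\ge0}2^{-i(\gamma+1)}\psi^i_{[i]},\qquad
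\operatorname{supp}\psi^i\subset B(0,1),\quad\int\psi^i=0,\quad\|\nabla\psi^i\|_\infty\le C.
$$
To see this, take $0\le\omega\in C_c^\infty(B(0,1))$ equal to $1$ near $0$, and put $\omega^i=\omega(\delta_{2^{-i}}\cdot)$. Let $\Phi^i=\omega^i\big(\phi-\int\omega^i\phi\big/\!\int\omega^i\big)$ and $\Phi^{-1}=0$. The differences $\Phi^i-\Phi^{i-1}$ sum to $\phi$. Each has mean zero, support in $B(0,2^i)$, and $C^1$ norm $O(2^{-iL})$ for every $L$.

Suppose $B(z,2^l)\subset Q\in\mathscr Q^\tau_{l+4}$. Expand $f-\langle f\rangle_Q$ on $Q$ into martingale differences. On a cube $S\subset Q$, the oscillation of $\psi^i_{[l]}(z-\cdot)$ is $O(|Q|^{-1}\ell_S/\ell_Q)$. Thus
$$
|\psi^i_{[l]}*f(z)|\lesssim\sum_{S\subset Q}(\ell_S/\ell_Q)^{\gamma+1}h_S.
$$
Since $\sum_{S\subset Q}(\ell_S/\ell_Q)^{\gamma+1-\alpha}\lesssim1$, the Cauchy–Schwarz inequality gives
$$
|\psi^i_{[l]}*f(z)|^2\lesssim b_Q:=\sum_{S\subset Q}(\ell_S/\ell_Q)^{d+1-\alpha}h_S^2.
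$$
Consequently
$$
|\phi_{[k]}*f|^2\lesssim\sum_{i\ge0}2^{-i(\gamma+1)}\sum_\tau\sum_{Q\in\mathscr Q^\tau_{k+i+4}}b_Q\chi_Q.
$$
For $Q\in\mathscr Q^\tau_{k+i+4}$ we have $\int_Q2^{2k\alpha}(2^k+\rho(x-z))^{-d}dz\lesssim2^{i\gamma}\theta_Q(x)^d$. So (5) is bounded by $C\sum_\tau\sum_Qb_Q\theta_Q(x)^d$. Finally, by (2),
$$
\sum_Qb_Q\theta_Q^d\lesssim\sum_Sh_S^2\theta_S^d\sum_{Q\supset S}(\ell_S/\ell_Q)^{1-\alpha}\lesssim\sum_Sh_S^2\theta_S^d.\qquad∎
$$

### 3.3. Two dyadic inequalities

Fix one grid and assume $K<\infty$, so that $\sigma$ is locally integrable. By sublinearity we may take $f\ge0$ with $\int f^pv<\infty$. Put $e=\gamma/2-\alpha$, which is positive because $p_0>1$. Define
$$
\mu_Q=\sup_{S\subset Q}\ell_S^{-e}\sigma(S)^{1/p'},\qquad
\mathcal E_Q=\sum_{S\subset Q}\langle f\rangle_S^2\ell_S^d.
$$
Each $\mu_Q$ is finite, since $K<\infty$ and $w$ is not a.e. zero.

**Lemma 3.** $\mathcal E_Q\lesssim\mu_Q^2\big(\int_Qf^pv\big)^{2/p}$.

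*Proof.* Put $F=f\chi_Q/\sigma$ and normalize so that $\int F^p\sigma=\int_Qf^pv=1$. Let $t_S=\mu_Q\ell_S^e$. For $x\in S\subset Q$,
$$
\int_Sf\le\sigma(S)^{1/p'}\le t_S,\qquad
\int_Sf\le\sigma(S)M_\sigma F(x)\le t_S^{p'}M_\sigma F(x).
$$
The numbers $t_S$ with $S\ni x$ form a geometric sequence, and $p'>2$. Hence
$$
\sum_{x\in S\subset Q}\ell_S^{-2e}\int_Sf
\le\mu_Q^2\sum_{x\in S\subset Q}\min\big(t_S^{-1},\,t_S^{p'-2}M_\sigma F(x)\big)
\lesssim\mu_Q^2\,M_\sigma F(x)^{p-1}.
$$
Integrate over $Q$ against $f\,dx=F\sigma\,dx$. The left side becomes comparable to $\mathcal E_Q$, because $2\gamma-d=2e$. The right side is $O(\mu_Q^2)$ by Hölder's inequality and (F1). ∎

**Lemma 4.** *For every $\beta>0$,*
$$
\sum_{Q:\ \langle f\rangle_Q\le\beta}h_Q^2\,\langle\sigma\rangle_Q^{1-p}|Q|\lesssim\beta^{2-p}\int f^pv.
$$

*Proof.* By homogeneity take $\beta=1$. Let $\Psi(t)=t^{2/p}$ on $[0,\Lambda]$, continued by its tangent line for $t>\Lambda$. Then $\Psi$ is convex and $0\le\Psi(t)\lesssim t$. Put
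$$
\mathcal B_Q=\Psi(\langle f\rangle_Q)^p\,\langle\sigma\rangle_Q^{1-p}|Q|.
$$
By Hölder's inequality, $\mathcal B_Q\lesssim\int_Qf^pv$.

Let $t=\langle f\rangle_Q$ and $y=\langle\sigma\rangle_Q$. The function $(a,y)\mapsto a^py^{1-p}$ is convex on $[0,\infty)\times(0,\infty)$. Use its tangent plane at $(\Psi(t),y)$ and sum over the children $Q'$ of $Q$. The terms linear in $\langle\sigma\rangle_{Q'}-y$ cancel, and we get
$$
\sum_{Q'}\mathcal B_{Q'}-\mathcal B_Q\ge p\,\Psi(t)^{p-1}y^{1-p}\sum_{Q'}|Q'|\big(\Psi(\langle f\rangle_{Q'})-\Psi(t)\big)\ge0. \tag{6}
$$
Suppose $0<t\le1$. All $\langle f\rangle_{Q'}$ lie in $[0,\Lambda t]$, and there $\Psi''\gtrsim t^{2/p-2}$ because $1<2/p<2$. So the last sum in (6) is $\gtrsim t^{2/p-2}h_Q^2|Q|$. Since $\Psi(t)^{p-1}=t^{2-2/p}$, the left side of (6) is $\gtrsim h_Q^2y^{1-p}|Q|$. If $t=0$, then $h_Q=0$.

Sum (6) over finitely many consecutive generations. The left side telescopes and is at most $C\int f^pv$. Letting the generations exhaust the grid proves the lemma. ∎

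### 3.4. The upper bound

Put $V_Q=\int\theta_Q^dw$. For $S\subset Q$, apply the definition of $K$ with centre $x_S$, $t=C_0\ell_S$ and $T=(2^i+C_0)\ell_Q$. Taking the supremum over $S$ gives
$$
w(B(x_Q,2^i\ell_Q))\lesssim K^p\mu_Q^{-p}(2^i\ell_Q)^{dp/2},\qquad i\ge0.
$$
Multiply by $2^{-id}$ and sum. The series converges because $p<2$, so
$$
V_Q\lesssim K^p\mu_Q^{-p}\ell_Q^{dp/2}\lesssim K^p\langle\sigma\rangle_Q^{1-p}|Q|. \tag{7}
$$
The second inequality uses $\mu_Q\ge\ell_Q^{-e}\sigma(Q)^{1/p'}$.

Let $N_Q=(\ell_Q^{-d}\mathcal E_Q)^{1/2}$, so that $N_Q\ge\langle f\rangle_Q$. Lemma 3 and (7) give
$$
N_Q^pV_Q\lesssim K^p\int_Qf^pv. \tag{8}
$$
Also $\sup_Q\mathcal E_Q\lesssim\sum_k\min(2^{2k\alpha}\|f\|_2^2,\,2^{-2ke}\|f\|_1^2)<\infty$. So every cube with $N_Q>\beta$ lies in a maximal such cube. Denote the maximal cubes by $P$. Comparison with the parent gives $N_P\le2^{d/2}\beta$.

Put $H^2=\sum_Qh_Q^2\theta_Q^d$. Since $h_S\lesssim\langle f\rangle_S$, (2) shows that outside $P^*$,
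$$
\sum_{S\subset P}h_S^2\theta_S^d\lesssim N_P^2\theta_P^d\lesssim\beta^2\theta_P^d.
$$
Every cube contained in no $P$ has $\langle f\rangle_Q\le\beta$. Moreover $w(P^*)\lesssim V_P$. Chebyshev's inequality outside $\bigcup P^*$ now gives
$$
w(\{H>\beta\})\lesssim\sum_PV_P+\beta^{-2}\sum_{\langle f\rangle_Q\le\beta}h_Q^2V_Q\lesssim K^p\beta^{-p}\int f^pv.
$$
Here we used (8) for the first sum, and (7) with Lemma 4 for the second. By Lemma 2, this proves Theorem A. ∎

## 4. Theorem C: sufficiency

From now on constants may depend on $w\in A_\infty$. We use an elementary fact about nonnegative sequences:
$$
\sum_{i\ge\nu}z_i\le Cz_\nu\ \text{ for all }\nu\ge0\quad\Longrightarrow\quad z_\nu\le C(1-1/C)^\nu z_0. \tag{9}
$$
Indeed, each tail sum is at most $1-1/C$ times the preceding one.

**Lemma 5.** *(a) If $p>q$, then $W(p,q,\alpha)=W^\circ(p,q,\alpha)$.*

*(b) If $w\in W^\circ(p,q,\alpha)$, then $w\in W(p_1,q,\alpha)$ for some $p_1<p$.*

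*Proof.* Let $Q\subset R$ with $\ell_Q=2^{-\nu}\ell_R$. Replacing $\alpha$ by $\alpha'$ multiplies $\kappa_Q/\kappa_R$ by $2^{\nu(\alpha-\alpha')}$. In particular $W^\circ\subset W$.

For (a), let $z_\nu$ be the sum of $\kappa_Q^s$ over these $Q$. Applying (1) to each of them gives the hypothesis of (9). The resulting exponential decay allows a small decrease of $\alpha$.

For (b), let $w\in W(p,q,\alpha')$ with $\alpha'<\alpha$. By doubling, $w(R)/w(Q)\le C^\nu$. Passing from $(p,\alpha')$ to $(p_1,\alpha)$ multiplies $\kappa_Q/\kappa_R$ by at most $2^{-\nu(\alpha-\alpha')}C^{\nu(1/p_1-1/p)}$. This is at most $1$ when $p_1$ is close to $p$. Lowering $p$ does not decrease $s$, so (1) persists. ∎

Since $\ell^r\subset\ell^q$ for $r\le q$, we may take $r=q$. For a nonnegative sequence $\lambda=(\lambda_Q)$, define
$$
g_\lambda=\Big(\sum_Q\lambda_Q^q\chi_Q\Big)^{1/q},\qquad
\mathcal T\lambda(x)^q=\sum_j2^{-jd}\int_{B(x,m2^j)}\Big(\sum_{\ell_Q\le2^j}\lambda_Q\ell_Q^\alpha\chi_Q\Big)^q.
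$$
Take $\lambda_Q=2^{-k\alpha}\sup_Q|u_k|$ for $Q\in\mathscr Q_k$. Then $g_\lambda\lesssim Gu$, and Lemma 1 gives $\mathcal D^m_{\alpha,q}u\lesssim Gu+\mathcal T\lambda$.

Choose $b<\min(p,q)$ with $w\in A_{p/b}$, and then $N>\gamma/b$. By (F3) and (F2),
$$
\|Gu\|_{L^p(w)}\lesssim\|u\|_{\dot F^\alpha_{p,q}(w)}.
$$
It remains to estimate $\mathcal T\lambda$ in terms of $g=g_\lambda\in L^p(w)$.

**Lemma 6.** *If $t>1$ and $w\in A_t$, then $\|\mathcal T\lambda\|_{L^{qt}(w)}\lesssim\|g_\lambda\|_{L^{qt}(w)}$ for every nonnegative sequence $\lambda$.*

*Proof.* A point lies in exactly one cube of each size. Therefore
$$
\Big(\sum_{\ell_Q\le2^j}\lambda_Q\ell_Q^\alpha\chi_Q\Big)^q\lesssim2^{j\alpha q}\sum_{\ell_Q\le2^j}(2^{-j}\ell_Q)^{\alpha q/2}\lambda_Q^q\chi_Q.
$$
If $\ell_Q\le2^j$ and $Q$ meets $B(x,m2^j)$, then $2^j\gtrsim\ell_Q+\rho(x-x_Q)$. Summing over $j$ gives $(\mathcal T\lambda)^q\lesssim\sum_Q\lambda_Q^q\theta_Q^{\gamma+\alpha q/2}$. Now apply (3). ∎

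Condition (1) enters through the following local Sobolev inequality.

**Lemma 7.** *If $w\in W(p,q,\alpha)$, then for every cube $R$,*
$$
\int_R\Big(\sum_{Q\subset R}\lambda_Q\ell_Q^\alpha\chi_Q\Big)^q\lesssim\ell_R^d\Big(\frac1{w(R)}\int_Rg^pw\Big)^{q/p}.
$$

*Proof.* Put $c_Q=\big(w(Q)^{-1}\int_Qg^{p/2}w\big)^{2/p}$, so that $c_Q\ge\lambda_Q$. Starting from $R$, select inside each selected cube $P$ the maximal cubes $Q$ with $c_Q^{p/2}>2c_P^{p/2}$. Let $\mathcal S$ be the resulting family, and let $E_P$ be $P$ minus its selected proper subcubes.

Then $w(E_P)\ge w(P)/2$, so $\mathcal S$ is sparse by (F1). Also
$$
\sum_{P\in\mathcal S}c_P^pw(P)\le2\int M_w(g^{p/2}\chi_R)^2w\lesssim\int_Rg^pw.
$$
If $P$ is the smallest selected cube containing $Q$, then $\lambda_Q\lesssim c_P$. Summing a geometric series gives
$$
\sum_{Q\subset R}\lambda_Q\ell_Q^\alpha\chi_Q\lesssim\sum_{P\in\mathcal S}c_P\ell_P^\alpha\chi_P.
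$$
By (4) for Lebesgue measure, the integral of the $q$-th power is at most a constant times
$$
\sum_{P\in\mathcal S}c_P^q\ell_P^d=\sum_{P\in\mathcal S}\big(\kappa_Pc_Pw(P)^{1/p}\big)^q
\le\|(\kappa_P)_{P\in\mathcal S}\|_{\ell^s}^q\Big(\sum_{P\in\mathcal S}c_P^pw(P)\Big)^{q/p}.
$$
The last step is Hölder's inequality if $p>q$, and the inclusion $\ell^p\subset\ell^q$ if $p\le q$. Condition (1) finishes the proof. ∎

Now suppose $w\in W(p_1,q,\alpha)$ for some $p_1\le p$. Fix $t>1$ with $w\in A_t$ and $qt>p$. Given $\beta>0$, let $P$ run over the maximal cubes with $w(P)^{-1}\int_Pg^{p_1}w>\beta^{p_1}$. These exist by (F1), since $g\in L^p(w)$. Their union is
$$
\Omega_\beta=\{M_w(g^{p_1})>\beta^{p_1}\}.
$$
Write $\lambda=\lambda'+\lambda''$, where $\lambda''$ is the restriction of $\lambda$ to the cubes contained in some $P$.

If $Q$ is contained in no $P$, then $\sum_{Q'\supset Q}\lambda_{Q'}^q\le\inf_Qg^q\le\beta^q$. Hence $g_{\lambda'}\le\min(g,\beta)$, and Lemma 6 controls $\mathcal T\lambda'$.

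By maximality and doubling, the $w$-average of $g^{p_1}$ on $P$ is $O(\beta^{p_1})$. Lemma 7 with exponent $p_1$ gives, for $x\notin\bigcup P^*$,
$$
\mathcal T\lambda''(x)^q\lesssim\beta^q\sum_P\ell_P^d\sum_{j:\ B(x,m2^j)\cap P\ne\emptyset}2^{-jd}\lesssim\beta^q\sum_P\theta_P(x)^d.
$$
By (3), $\int(\sum_P\theta_P^d)^tw\lesssim w(\Omega_\beta)$. By doubling, $w(\bigcup P^*)\lesssim w(\Omega_\beta)$. Since $\mathcal T\lambda\lesssim\mathcal T\lambda'+\mathcal T\lambda''$, Chebyshev's inequality yields
$$
w(\{\mathcal T\lambda>\beta\})\lesssim w(\Omega_\beta)+\beta^{-qt}\int\min(g,\beta)^{qt}w. \tag{10}
$$

If $w\in W(p,q,\alpha)$, take $p_1=p$. Both terms in (10) are $\lesssim\beta^{-p}\int g^pw$, which proves weak type.

If $w\in W^\circ(p,q,\alpha)$, take $p_1<p$ from Lemma 5 and integrate (10) against $\beta^{p-1}d\beta$. The first term gives $O(\int g^pw)$ because $M_w$ is bounded on $L^{p/p_1}(w)$. The second gives the same bound because $qt>p$. This proves strong type. ∎

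## 5. Theorem C: necessity

Write $\mathcal D=\mathcal D^m_{\alpha,q}$. All test functions in this section are Schwartz functions with compact spectrum not containing $0$.

### 5.1. The condition $r\le q$

Let $L$ be a large power of $2$, and put
$$
u=\sum_{j=1}^Ju^j,\qquad u^j(x)=L^{-j\alpha}\eta(x)\exp(2\pi\mathrm iL^{ja_1}x_1).
$$
The function $\varphi_{[k]}*u^j$ vanishes unless $2^{-k}\approx L^j$. In that case it is $O(L^{-j\alpha}(1+\rho)^{-b})$ for every $b$. Since $w$ is doubling, $\|u\|_{\dot F^\alpha_{p,r}(w)}\lesssim J^{1/r}$.

Let $x\in B(0,1)$ and $y\in Y_j=\delta_{L^{-j}}\big([\frac14,\frac34]\times[0,1]^{n-1}\big)$. Then
$$
|\Delta_y^mu^j(x)|\ge(1-C/L)L^{-j\alpha},\qquad
|\Delta^m_yu^l(x)|\le CL^{-l\alpha}\min(1,L^{(l-j)m}),
$$
with $C$ independent of $L$. Since $0<\alpha<m$, we can fix $L$ so large that $|\Delta_y^mu(x)|\ge\frac12L^{-j\alpha}$.

The sets $Y_j$ are disjoint, and $\int_{Y_j}\rho^{-d}=cL^{j\alpha q}$. Hence $\mathcal Du\gtrsim J^{1/q}$ on $B(0,1)$. Letting $J\to\infty$ shows that weak type forces $r\le q$.

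### 5.2. The condition on the weight

We may now assume $r<\infty$.

**Lemma 8.** *Let $\mathcal S$ be a finite sparse family of subcubes of $R$. Let $c_P\ge0$ and $X=(\sum_{P\in\mathcal S}c_P^q\ell_P^d)^{1/q}$. There is a test function $u$ such that*
$$
\|u\|_{\dot F^\alpha_{p,r}(w)}^p\lesssim\sum_{P\in\mathcal S}c_P^pw(P),\qquad
\mathcal Du(x)\gtrsim\frac{X}{\rho(x-x_R)^{d/q}}\quad\text{if }\rho(x-x_R)\ge L\ell_R.
$$
*The constants, including $L$, are independent of $R$ and $(c_P)$, and depend on $\mathcal S$ only through its sparseness constant.*

*Proof.* Let $\psi(x)=\eta(x)e^{2\pi\mathrm ix_1}$ and $\psi_P(x)=\psi(\delta_{1/\ell_P}(x-x_P))$. For signs $\varepsilon_P=\pm1$, put
$$
u=\sum_{P\in\mathcal S}\varepsilon_Pc_P\ell_P^\alpha\psi_P.
$$
The function $\varphi_{[k]}*\psi_P$ vanishes unless $\ell_P\approx2^k$, and it is $O(\theta_P^{2b})$ for every $b$. Also $\sum_{P\in\mathscr Q_k}\theta_P^b\lesssim1$ for $b>\gamma$. Thus $2^{-k\alpha}|u_k|\lesssim\sup_{\ell_P\approx2^k}c_P\theta_P^b$. The norm bound follows from (4), for every choice of signs.

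Choose the signs at random. For $z\in E_P$, we have $|u(z)|\ge c_P\ell_P^\alpha$ with probability at least $1/2$, because $\max(|A+B|,|A-B|)\ge|B|$. The sets $E_P$ are disjoint, so some choice of signs satisfies
$$
\int_R|u|^q\gtrsim X^q. \tag{11}
$$

Let $L\ge4C_0$ and $b>\gamma+\gamma/q$. Note that $c_P\ell_P^\alpha\le X\ell_P^{-\gamma/q}$. If $\rho(x'-x_R)\ge L\ell_R/2$, then
$$
|u(x')|\lesssim X\sum_{P\subset R}\ell_P^{-\gamma/q}\Big(\frac{\ell_P}{L\ell_R}\Big)^b\lesssim L^{-b}X\ell_R^{-\gamma/q}.
$$
Suppose $\rho(x-x_R)\ge L\ell_R$ and $z\in R$. The last estimate applies to $x'=x+l(z-x)$ for every integer $l\ne1$. Expanding the difference, we get
$$
|u(z)|\le|\Delta^m_{z-x}u(x)|+CL^{-b}X\ell_R^{-\gamma/q}.
$$
For large $L$, (11) then gives $\int_R|\Delta^m_{z-x}u(x)|^qdz\gtrsim X^q$. Since $\rho(z-x)\approx\rho(x-x_R)$, the lemma follows. ∎

**Weak type implies $w\in W(p,q,\alpha)$.** By doubling,
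$$
w(\{T\le\rho(\cdot-x_R)<2T\})\gtrsim w(B(x_R,T)). \tag{12}
$$
Apply the weak inequality to the function of Lemma 8, on the annulus with $T=L\ell_R$. With $z_P=c_Pw(P)^{1/p}$, the result is
$$
\|(\kappa_Pz_P)\|_{\ell^q}\lesssim\kappa_R\|(z_P)\|_{\ell^p}.
$$
The norm of this diagonal map from $\ell^p$ to $\ell^q$ is $\|(\kappa_P)\|_{\ell^s}$. Hence
$$
\|(\kappa_P)_{P\in\mathcal S}\|_{\ell^s}\lesssim\kappa_R \tag{13}
$$
for every finite sparse family in $R$, and so for every sparse family in $R$. If $p\le q$, families consisting of one cube give (1).

If $p>q$, start from $R$ and select inside each selected cube $P$ the maximal cubes $Q$ with $\langle w\rangle_Q<\frac12\langle w\rangle_P$. Their union has $w$-measure at most $w(P)/2$. So the resulting family $\mathcal S$ is sparse, uniformly in $R$.

Let $\pi Q$ be the smallest selected cube containing $Q$. Since $\kappa_Q^s\approx|Q|\ell_Q^{\alpha s}\langle w\rangle_Q^{-s/p}$,
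$$
\sum_{\pi Q=P}\kappa_Q^s\lesssim\langle w\rangle_P^{-s/p}\sum_{Q\subset P}|Q|\ell_Q^{\alpha s}\lesssim\kappa_P^s.
$$
Summing over $P\in\mathcal S$ and using (13) proves (1).

**Strong type implies $w\in W^\circ(p,q,\alpha)$.** For $p>q$, this follows from the weak case and Lemma 5(a).

Let $p\le q$. Apply Lemma 8 with $\mathcal S=\{R\}$ and $c_R=1$, and let $R^{(i)}$ be the $i$-th ancestor of $R$. The strong inequality, (12) and doubling give
$$
\sum_{i\ge0}2^{-idp/q}w(R^{(i)})\lesssim w(R),\qquad\text{that is,}\qquad
\sum_{i\ge0}\kappa_{R^{(i)}}^{-p}\lesssim\kappa_R^{-p}.
$$
This holds uniformly in $R$. By (9), $\kappa_R\lesssim2^{-\epsilon\nu}\kappa_{R^{(\nu)}}$ for some $\epsilon>0$. Thus $w\in W(p,q,\alpha')$ for some $\alpha'<\alpha$. Theorem C is proved. ∎

## 6. Proof of Theorem B

Suppose $D_\alpha$ is of weak type $(p,p)$ with respect to $w$. Section 3.1, with $v=w$ and $t=T$, gives $w\in A_p$.

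For $w\in A_p$, (F4) gives $\|I_\alpha f\|_{\dot F^\alpha_{p,2}(w)}\approx\|f\|_{L^p(w)}$. Both sufficiency statements therefore follow from Theorem C with $m=1$ and $q=r=2$. Every test function in Section 5 equals $I_\alpha f$ for some $f\in\mathscr S$, so both necessity statements follow from that section. The last assertion is Lemma 5(a). ∎
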